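\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\n}{\mathbf n}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bu}{\mathbf u}
\newcommand{\bz}{\mathbf z}
\newcommand{\bh}{\mathbf h}
\newcommand{\bV}{\mathbf V}
\newcommand{\bU}{\mathbf U}
\newcommand{\bL}{\mathbf L}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\WW}{\mathcal W}
\newcommand{\BB}{\mathcal B}
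\newcommand{\KK}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\XX}{\mathcal X}
\newcommand{\DD}{\mathcal D}
\newcommand{\TT}{\mathcal T}
\newcommand{\sF}{\mathsf F}
\newcommand{\sm}{\mathsf m}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\delt}{\partial_t}
\newcommand{\deln}{\partial_\n}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\|#1\|}

\begin{document}

\title[Sharp velocity conditions for a bulk-surface Cahn--Hilliard model]
{Sharp velocity conditions for strong solutions of a bulk-surface Cahn--Hilliard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a convective bulk-surface Cahn--Hilliard system with singular potentials in dimension $d=2,3$. Giorgini, Knopf and Stange obtained strong solutions for Leray velocity fields, under restrictions on the coupling parameters and on the trace of the velocity. We show that no derivative of the velocity is needed, and we determine the exact Lebesgue classes. For all coupling parameters and $p,q\ge2$, bulk velocities in $L^p_tL^q_x$ always produce strong solutions if and only if $4/p+d/q\le3$ and $(p,q)\ne(2,2)$. They always produce chemical potentials in $L^\infty_tH^1_x$ if and only if $p>4$. We also extend the full regularity known for Leray fields to all coupling parameters and to fields that are only in $L^2_tH^1_x$, and we show that the trace condition is needed only for its top-order part. The proofs follow the gap between the free energy and its Moreau envelope along the flow.
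\end{abstract}
\maketitle

\section{Introduction}

The Cahn--Hilliard equation is the standard diffuse-interface description of phase separation in binary mixtures. Its classical Neumann conditions fix the contact angle and exclude any exchange of mass with the wall. Both defects can be removed by letting a second phase field evolve on the boundary. If the two phase fields are also transported by a flow, one arrives at the following system, introduced by Knopf and Stange \cite{KS1}:
\begin{subequations}\label{sys}
\begin{align}
&\delt\phi+\Div(\phi\bv)=\Delta\mu, &&\mu=-\Delta\phi+F'(\phi) &&\text{in }Q,\\
&\delt\psi+\Div_\Ga(\psi\bw)=\Delta_\Ga\theta-\beta\deln\mu,
&&\theta=-\Delta_\Ga\psi+G'(\psi)+\alpha\deln\phi &&\text{on }\Sigma,\\
&K\deln\phi=\alpha\psi-\phi, &&L\deln\mu=\beta\theta-\mu &&\text{on }\Sigma,\label{sys:bc}\\
&\phi|_{t=0}=\phi_0\ \text{ in }\Om, &&\psi|_{t=0}=\psi_0\ \text{ on }\Ga.
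\end{align}
\end{subequations}
Here $\Om\subset\R^d$, $d\in\{2,3\}$, is a bounded domain with boundary $\Ga$ and outer normal $\n$, and $Q=\Om\times(0,T)$, $\Sigma=\Ga\times(0,T)$. The unknowns are the phase fields $\phi,\psi$ and the chemical potentials $\mu,\theta$. The prescribed velocities $\bv,\bw$ are divergence-free and tangent to $\Ga$. The parameters $K,L$ range over $[0,\infty]$, and the value $\infty$ stands for the homogeneous Neumann condition in \eqref{sys:bc}. The potentials $F,G$ are singular at $\pm1$, the main example being the logarithmic one. The mobilities are constant and are set to one; other positive constants only change the coefficients of the form $b$ below. The free energy is
\begin{equation}\label{energy}
E(\phi,\psi)=\int_\Om\tfrac12|\nabla\phi|^2+F(\phi)\dd x+\int_\Ga\tfrac12|\nabla_\Ga\psi|^2+G(\psi)+\tfrac{\sigma(K)}2(\alpha\psi-\phi)^2\dd\Ga,
\end{equation}
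where $\sigma(K)=1/K$ for $0<K<\infty$ and $\sigma(0)=\sigma(\infty)=0$.

\medskip\noindent\textbf{State of the art and related literature.}
For singular potentials, Knopf and Stange \cite{KS2} constructed strong solutions when the velocities have a time derivative. Giorgini, Knopf and Stange \cite{GKS} proved that weak solutions exist for all square-integrable velocities. Their main result \cite[Theorem~3.6]{GKS} gives strong solutions for velocities of Leray type,
\begin{equation}\label{leray}
(\bv,\bw)\in L^\infty(0,T;\LL^2_{\Div})\cap L^2(0,T;\HH^1).
\end{equation}
It assumes $K<\infty$ and $L>0$, and also $\bv|_\Ga=\bw$ if $K=0$. The case $L=0$ is reached in \cite[Remark~3.7]{GKS} only for $d=2$ or under a relation between the potentials. For Neumann conditions, the corresponding results are due to Abels \cite{Ab} and to Abels, Garcke and Giorgini \cite{AGG}. Later work treats non-constant mobilities in two dimensions \cite{St}, regularization and long-time behavior \cite{KPSY}, and the coupling to a Voigt-regularized flow for $K>0$ \cite{KLW}. To the best of our knowledge, every available strong-solution result for singular potentials in three dimensions uses a spatial or temporal derivative of the velocity, even under Neumann conditions.

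\medskip\noindent\textbf{Goals and novelties of this paper.}
We determine which Lebesgue classes of velocities give strong solutions. The positive results hold for all $K,L\in[0,\infty]$.
\begin{enumerate}[label=\textbf{(\Roman*)}]
\item \textbf{Strong solutions.} By Theorem~\ref{thm:strong}, the solution is strong if $\bv\in L^p_tL^q_x$ with $p,q\ge2$, $4/p+d/q\le3$ and $(p,q)\neq(2,2)$, and if $\bw$ is slightly better than square-integrable. In three dimensions this includes $L^{8/3}_tL^2_x$ and $L^2_tL^3_x$. The fields $\bv$ and $\bw$ may be unrelated.
\item \textbf{Higher regularity.} By Theorem~\ref{thm:high}, the chemical potentials are bounded in $H^1$ if the velocities lie in $L^p_tL^2_x$ with $p>4$. Thus the first half of \eqref{leray} suffices, without any trace condition. The second half alone, with the trace condition if $K=0$, gives this bound together with the top-order regularity of \cite{GKS}.
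\item \textbf{Optimality.} By Theorem~\ref{thm:opt}, the conclusions fail for generic bulk velocities in each remaining class $L^p_tL^q_x$ with $p,q\ge2$. The trace condition cannot be dropped from the top-order statement.
\end{enumerate}

The known proofs differentiate the equation in time, which costs a derivative of the velocity. We use two other tools.
\begin{enumerate}[label=\textbf{(\roman*)}]
\item In Section~\ref{sec:moreau} we follow $E-E_\tau$ along a weak solution, where $E_\tau$ is the Moreau envelope of $E$ in the dual metric. The dissipation of this quantity dominates a $K$-functional of the chemical potential between $H^1$ and $H^3$. Summing over dyadic $\tau$ gives $H^2$ regularity. Letting $\tau$ decrease with time gives the $L^\infty_tH^1_x$ bound.
\item In Section~\ref{sec:split} we split the velocity at the length scale $\tau^{1/4}$. The singular potentials cancel against the smooth part. The rough part is handled by a div--curl identity. A boundary layer restores the trace condition at each scale.
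\end{enumerate}
The treatment of $E$ as a semiconvex functional in the dual metric follows Abels and Wilke \cite{AW}. Measuring intermediate regularity through resolvents goes back to the interpolation classes of D.~Br\'ezis \cite{DB}; see also \cite{CSS}. We take the elliptic theory for singular potentials from \cite{GKS}. Hyperbolic flows were used to destroy continuity in supercritical drift-diffusion equations by Silvestre, Vicol and Zlato\v s \cite{SVZ}. Our first counterexample uses such a flow, with a duality argument in place of their barriers.

\section{Functional framework, preliminaries and assumptions}

\subsection{Notation and function spaces}
The domain $\Om$ is of class $C^3$. If $L=\infty$ or $\beta=0$, we take $\Ga$ connected, as is implicit in the Poincar\'e inequalities of \cite{GKS}. We write $\LL^q=L^q(\Om)\times L^q(\Ga)$ and define $\WW^{k,q}$ and $\HH^k$ likewise. The norm and inner product of $\LL^2$ are $\norm\cdot$ and $(\cdot,\cdot)$. The spaces $\bL^q_{\Div}(\Om)$ and $\bL^q_{\Div}(\Ga)$ consist of the divergence-free $L^q$ fields tangent to $\Ga$, and $\LL^2_{\Div}=\bL^2_{\Div}(\Om)\times\bL^2_{\Div}(\Ga)$. We set
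\[
\Phi=(\phi,\psi),\qquad M=(\mu,\theta),\qquad \bV=(\bv,\bw),\qquad \sF'(\Phi)=(F'(\phi),G'(\psi)).
\]
Operations on pairs are componentwise; for example $\bV\cdot\nabla\Phi=(\bv\cdot\nabla\phi,\bw\cdot\nabla_\Ga\psi)$. An integral without a domain is the sum of the integrals over $\Om$ and $\Ga$. The letter $S$ stands for $\Om$ or $\Ga$, and $n$ for its dimension.

Let $\HH_a=\{\Phi\in\HH^1:\phi|_\Ga=\alpha\psi\}$ if $K=0$ and $\HH_a=\HH^1$ otherwise. For $Z=(\zeta,\xi)$ put
\[
a(\Phi,Z)=\int\nabla\Phi\cdot\nabla Z+\sigma(K)\int_\Ga(\alpha\psi-\phi)(\alpha\xi-\zeta).
\]
The space $\HH_b$ and the form $b$ are defined in the same way with $(L,\beta)$ in place of $(K,\alpha)$. The kernel $\NN$ of $b$ is $\R(\beta,1)$ if $L<\infty$ and $\R^2$ if $L=\infty$. Let $\Pi$ be the $\LL^2$-orthogonal projection onto $\NN$, and $P=I-\Pi$. Let $H\subset\HH_b'$ be the annihilator of $\NN$, and define $\BB:\HH_b\to H$ by $\langle\BB M,Z\rangle=b(M,Z)$. This map is onto, and $H$ is a Hilbert space with
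\[
(\BB M,f)_*=\langle f,M\rangle,\qquad \norm{\BB M}_*^2=b(M,M)\simeq\norm{PM}_{\HH^1}^2 .
\]
If $\BB M\in\HH^k$ with $k\in\{0,1\}$, then $M$ satisfies the second condition in \eqref{sys:bc}, and
\begin{equation}\label{linell}
\BB M=(-\Delta\mu,-\Delta_\Ga\theta+\beta\deln\mu),\qquad \norm{PM}_{\HH^{k+2}}\le C\norm{\BB M}_{\HH^k}.
\end{equation}
This is \cite[Theorem~3.3]{KL} for $L<\infty$ and is classical for $L=\infty$. Finally, $\eps_j=2^{-j}$.

\subsection{Main assumptions}
We keep the assumptions of \cite{GKS}. Thus $|\alpha|\le1$ and $\alpha\beta|\Om|+|\Ga|\ne0$. We have $F=F_1+F_2$ and $G=G_1+G_2$, where $F_2',G_2'$ are Lipschitz on $\R$. The functions $F_1,G_1\in C([-1,1])\cap C^2(-1,1)$ are uniformly convex and vanish at $0$ with their first derivatives. These derivatives tend to $\pm\infty$ at $\pm1$, and
\[
|F_1'(\alpha s)|\le\kappa_1|G_1'(s)|+\kappa_2\qquad\text{for }|s|<1 .
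\]
The initial datum satisfies $\Phi_0\in\HH_a$, $\norm{\Phi_0}_{\LL^\infty}\le1$ and $\Pi\Phi_0\in(-1,1)^2$. We set
\[
\KK=\{\Phi\in\HH_a:\norm{\Phi}_{\LL^\infty}\le1,\ \Phi-\Phi_0\in H\},
\]
and we extend $E$ by $+\infty$ from $\KK$ to the affine space $\Phi_0+H$.

\subsection{Important tools}
Let $\widetilde E$ be the convex functional on $\LL^2$ given by \eqref{energy} with $F_1,G_1$ in place of $F,G$. Its domain is $\{\Phi\in\HH_a:\norm{\Phi}_{\LL^\infty}\le1\}$.

\begin{lemma}\label{lem:ell}
We have $f\in\partial\widetilde E(\Phi)$ if and only if $\Phi\in\HH^2$, $\sF_1'(\Phi)\in\LL^2$, $\Phi$ satisfies the first condition in \eqref{sys:bc}, and
\[
f=(-\Delta\phi+F_1'(\phi),\,-\Delta_\Ga\psi+G_1'(\psi)+\alpha\deln\phi).
\]
In this case $\norm{\Phi}_{\HH^2}\le C(1+\norm f)$ and
\begin{align}
\norm{\Phi}_{W^{2,s}(S)}+\norm{\sF_1'(\Phi)}_{L^s(S)}&\le C_s(1+\norm f_{\HH^1}),\label{ell:s}\\
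\norm{\sF_1'(\Phi)}_{\LL^\infty}&\le C(1+\norm f_{\LL^\infty}+\norm f_{\HH^1}),\label{ell:inf}
\end{align}
where $s=6$ if $n=3$, and $s\in[2,\infty)$ is arbitrary if $n\le2$.
\end{lemma}

\begin{proof}
For $K<\infty$ see \cite[Propositions~4.2, 5.1, 5.3 and 5.5]{GKS}. For $K=\infty$ the equations decouple; see \cite{AW,Ab} and \cite[Appendix]{CG}. Only the case $d=3$, $S=\Ga$, $s>6$ needs a comment. By the case $s=6$ we have $\deln\phi\in L^\infty(\Ga)$, so $-\Delta_\Ga\psi+G_1'(\psi)$ is bounded in $L^s(\Ga)$. Testing with truncations of $|G_1'(\psi)|^{s-2}G_1'(\psi)$ bounds both summands in $L^s(\Ga)$.
\end{proof}

\begin{lemma}\label{lem:LP}
Let $\rho$ be a radial mollifier supported in the unit ball of $\R^n$, and $\rho_j=\eps_j^{-n}\rho(\cdot/\eps_j)$. For $1<q<\infty$ and $f\in W^{1,q}(\R^n)$,
\[
\Big\|\Big(\sum_j\eps_j^{-2}|f-\rho_j*f|^2+\eps_j^2|\nabla^2\rho_j*f|^2\Big)^{1/2}\Big\|_{L^q}\le C\norm{\nabla f}_{L^q}.
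\]
\end{lemma}

\begin{proof}
If $k\in C_c^\infty$ has mean zero and $k_j=\eps_j^{-n}k(\cdot/\eps_j)$, the Littlewood--Paley inequality \cite{Stein} bounds $(\sum_j|k_j*\nabla f|^2)^{1/2}$ in $L^q$ by $C\norm{\nabla f}_{L^q}$. The choice $k=\nabla\rho$ handles the second term. For the first, $\rho_1-\rho_0=\Div k$ with the odd field $k=\int_{1/2}^1s^{-n-1}x\rho(x/s)\dd s$. Hence $\eps_j^{-1}(f-\rho_j*f)=\sum_{i\ge j}2^{j-i}k_i*\nabla f$, and Young's inequality for sequences applies.
\end{proof}

We also use two decompositions, for $2\le q<\infty$. The extension by zero of $\bv\in\bL^q_{\Div}(\Om)$ is a closed $(d-1)$-form supported in $\overline\Om$. By \cite[Theorem~1.1]{CM} and the open mapping theorem,
\begin{equation}\label{CM}
\bv=\Div\mathbb A+\bh,\qquad \norm{\mathbb A}_{W^{1,q}}+\norm{\bh}_{W^{1,\infty}}\le C\norm{\bv}_{L^q},
\end{equation}
where $\mathbb A\in W_0^{1,q}(\Om)$ is an antisymmetric matrix field and $\bh$ is smooth, divergence-free and supported in $\overline\Om$. If $d=3$, the Hodge decomposition of $\bw\in\bL^q_{\Div}(\Ga)$ reads
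\begin{equation}\label{hodge}
\bw=\n\times\nabla_\Ga\omega+\bh_\Ga,\qquad\norm{\omega}_{W^{1,q}}+\norm{\bh_\Ga}_{W^{1,\infty}}\le C\norm{\bw}_{L^q},
\end{equation}
with $\bh_\Ga$ harmonic. If $d=2$, then $\bw$ is locally a constant multiple of the unit tangent, and we put $\omega=0$ and $\bh_\Ga=\bw$.

\section{Main results}

\subsection{Weak solutions}
We call $M\in\HH_b$ the \emph{chemical potential} of $\Phi\in\KK$ if $|\Phi|<1$ a.e., $\sF'(\Phi)\in\LL^2$ and
\begin{equation}\label{chem}
(M,Z)=a(\Phi,Z)+(\sF'(\Phi),Z)\qquad\text{for all }Z\in\HH_a.
\end{equation}
It is unique if it exists. By convexity and Lemma~\ref{lem:ell}, these conditions are equivalent to $M-\sF_2'(\Phi)\in\partial\widetilde E(\Phi)$.

\begin{definition}
Let $\bV\in L^2(0,T;\LL^2_{\Div})$. A \emph{weak solution} is a pair
\[
\Phi\in H^1(0,T;\HH_b')\cap L^\infty(0,T;\HH_a),\qquad M\in L^2(0,T;\HH_b)
\]
with $\sF'(\Phi)\in L^2(0,T;\LL^2)$, $\Phi(0)=\Phi_0$ and $\Phi(t)\in\KK$, such that for a.e.\ $t$, $M(t)$ is the chemical potential of $\Phi(t)$ and
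\begin{equation}\label{weak}
\delt\Phi+\BB M+\bV\cdot\nabla\Phi=0\quad\text{in }H.
\end{equation}
It is \emph{strong} if $\delt\Phi\in L^2(0,T;\LL^2)$ and $M\in L^2(0,T;\HH^2)$.
\end{definition}

In \eqref{weak}, $\langle\bV\cdot\nabla\Phi,Z\rangle=-\int\Phi\bV\cdot\nabla Z$. Weak solutions exist by \cite[Theorem~3.2]{GKS}. The energy inequality required there holds automatically, with equality; see \eqref{chain}. By Lemma~\ref{lem:ell} and \eqref{linell}, a strong solution satisfies \eqref{sys} almost everywhere.

\subsection{Strong solutions}
We use the compatibility condition of \cite{GKS}:
\begin{enumerate}[label=\textbf{(C)}]
\item $\Phi_0$ has a chemical potential $M_0\in\HH_b$.
\end{enumerate}
A pair $(p,q)\in[2,\infty]^2$ is called \emph{$n$-admissible} if
\[
\frac4p+\frac nq\le3\qquad\text{and}\qquad(p,q)\ne(2,2).
\]
In particular, every pair except $(2,2)$ is $2$-admissible.

\begin{theorem}\label{thm:strong}
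Let $K,L\in[0,\infty]$ and assume \textbf{\upshape(C)}. Let
\begin{equation}\label{V}
\bv\in L^p(0,T;\bL^q_{\Div}(\Om)),\qquad\bw\in L^{\tilde p}(0,T;\bL^{\tilde q}_{\Div}(\Ga)),
\end{equation}
where $(p,q)$ is $d$-admissible and $(\tilde p,\tilde q)$ is $2$-admissible. Then the weak solution is unique and strong, and
\begin{align*}
\Phi&\in H^1(0,T;\LL^2)\cap L^\infty(0,T;\WW^{1,6})\cap L^4(0,T;\WW^{2,6})\cap\big(C(\overline Q)\times C(\overline\Sigma)\big),\\
M&\in L^2(0,T;\HH^2)\cap L^4(0,T;\HH^1),\qquad \sF'(\Phi)\in L^2(0,T;\LL^\infty).
\end{align*}
These norms are bounded uniformly for $\bV$ in bounded subsets of the class \eqref{V}.
\end{theorem}

\begin{theorem}\label{thm:high}
Let $K,L\in[0,\infty]$ and assume \textbf{\upshape(C)}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\bV\in L^p(0,T;\LL^2_{\Div})$ with $p>4$, then in addition to Theorem~\ref{thm:strong},
\begin{equation}\label{bounded}
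M\in L^\infty(0,T;\HH^1),\qquad\Phi\in L^\infty(0,T;\WW^{2,6}),\qquad\sF'(\Phi)\in L^\infty(0,T;\LL^6).
\end{equation}
\item Let $\bV\in L^2(0,T;\LL^2_{\Div}\cap\HH^1)$, with $\bv|_\Ga=\bw$ if $K=0$. Then \eqref{bounded} holds, and moreover $\delt\Phi\in L^2(0,T;\HH^1)$ and $M\in L^2(0,T;\HH^3)$. With $C_0$ independent of $T$ and $\bV$,
\begin{equation}\label{est:top}
\operatorname*{ess\,sup}_{(0,T)}b(M,M)+\int_0^T\norm{\nabla M}_{\HH^2}^2\dd t\le C_0\big(1+b(M_0,M_0)\big)\exp\Big(C_0\int_0^T\norm{\bV}_{\HH^1}^2\dd t\Big).
\end{equation}
\end{enumerate}
\end{theorem}

Both theorems are proved in Section~\ref{sec:reg}.

\begin{remark}
\begin{enumerate}[label=(\alph*)]
\item Leray fields satisfy the assumption of Theorem~\ref{thm:high}(a) with $p=\infty$, and then \eqref{weak} gives $\delt\Phi\in L^\infty(0,T;\HH_b')$. Together with part (b), this yields all the regularity in \cite[Theorem~3.6]{GKS} for every $K,L\in[0,\infty]$.
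\item For $d=2$, every $\bw\in L^2(0,T;\bL^2_{\Div}(\Ga))$ satisfies \eqref{V} with $\tilde q=\infty$.
\item Without \textbf{(C)}, the regularity statements hold on $[t_0,T]$ for every $t_0>0$, since $\Phi(t)$ satisfies \textbf{(C)} for a.e.\ $t$.
\end{enumerate}
\end{remark}

\subsection{Optimality}

\begin{theorem}\label{thm:opt}
Assume \textbf{\upshape(C)}, let $\phi_0$ be non-constant, and let $\bw=0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $(p,q)\in[2,\infty]^2$ is not $d$-admissible, then for all $\bv$ in a residual subset of $L^p(0,T;\bL^q_{\Div}(\Om))$ no weak solution is strong.
\item For all $\bv$ in a residual subset of $L^4(0,T;\bL^\infty_{\Div}(\Om))$ we have $M\notin L^\infty(0,T;\HH^1)$.
\item Let $K=0$, $\alpha\ne0$ and $\norm{\Phi_0}_{\LL^\infty}<1$. Let $\bu\in C^1(\overline\Om)\cap\bL^2_{\Div}(\Om)$ satisfy $\bu\cdot\nabla_\Ga\psi_0\not\equiv0$ on $\Ga$. Let $e\in C([0,T])$ belong to $H^{1/16}(0,t_0)$ for no $t_0>0$. Then $\delt\Phi\notin L^2(0,T;\HH^1)$ for the Leray field $\bv=e(t)\bu$.
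\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec:opt}. The arguments for (a) and (b) are local. They therefore apply to $\bw$ as well if $d=3$, $K=L=\infty$ and $\nabla_\Ga\psi_0\not\equiv0$ on a flat open part of $\Ga$. So the conditions on $\bw$ cannot be weakened in general either.

\section{The Moreau envelope of the free energy}\label{sec:moreau}

If $\Phi\in\KK$ has chemical potential $M$, we write
\[
\Xi=\BB M,\qquad N=1+\norm{\Xi}_*.
\]
Constants in this section and the next do not depend on $T$ or $\bV$.

\begin{lemma}\label{lem:conv}
There is $\Lambda\ge1$ such that $E+\frac\Lambda2\norm{\cdot-\Phi_0}_*^2$ is convex and lower semicontinuous on $\Phi_0+H$, and such that the following holds. If $\Phi\in\KK$ has chemical potential $M$, then for all $\Psi\in\KK$,
\begin{equation}\label{conv}
E(\Psi)\ge E(\Phi)+(\Xi,\Psi-\Phi)_*+\tfrac14\norm{\Psi-\Phi}_{\HH^1}^2-\tfrac\Lambda2\norm{\Psi-\Phi}_*^2 .
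\end{equation}
Moreover, with $s$ as in Lemma~\ref{lem:ell},
\begin{equation}\label{Nbound}
\norm M_{\HH^1}+\norm{\Phi}_{W^{2,s}(S)}+\norm{\sF'(\Phi)}_{\LL^6}\le C_sN .
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell$ be a Lipschitz constant of $F_2'$ and $G_2'$. By Ehrling's lemma there is $\Lambda\ge1$ with
\[
\tfrac12a(Z,Z)-\tfrac\ell2\norm Z^2\ge\tfrac14\norm Z_{\HH^1}^2-\tfrac\Lambda2\norm Z_*^2\qquad\text{for }Z\in\HH_a\cap H.
\]
Since $F_1$ and $G_1$ are convex, this gives the convexity statement and \eqref{conv}. The sublevel sets of $E$ are weakly compact in $\HH^1$, which gives lower semicontinuity.

Next we construct an interior point of $\KK$. Let $(m_1,m_2)=\Pi\Phi_0$, and let $\chi\in C_c^\infty(\Om;[0,1])$ have mean close to $1$. Put $\overline\Phi=(\alpha m_2+c\chi,m_2)$, with $c$ chosen so that the first component has mean $m_1$. Then $\overline\Phi\in\KK$ and $\norm{\overline\Phi}_{\LL^\infty}<1$. The pairs $Z_1=(\chi,0)$ and $Z_2=(\alpha,1)$ lie in $\HH_a\cap\LL^\infty$, and $\Pi Z_1,\Pi Z_2$ span $\NN$. For small $\eta>0$,
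\begin{equation}\label{slater}
\widetilde E(\overline\Phi\pm\eta Z_i)<\infty,\qquad i=1,2.
\end{equation}
Insert these points into the subgradient inequality for $\widetilde E\ge0$ at $\Phi$. This gives
\[
\eta|(M,Z_i)|\le C+(M,\Phi-\overline\Phi)=C+(\Xi,\Phi-\overline\Phi)_*\le CN.
\]
As $\norm{PM}_{\HH^1}\le CN$, we obtain $\norm M_{\HH^1}\le CN$. Now apply Lemma~\ref{lem:ell} with $f=M-\sF_2'(\Phi)$. It gives first $\norm{\Phi}_{\HH^2}\le CN$, hence $\norm f_{\HH^1}\le CN$, and then \eqref{Nbound}.
\end{proof}

Fix an integer $j_0\ge1$ with $\tau_*:=\eps_{j_0}^4\le1/(2\Lambda)$, so large that $\eps_{j_0}$ is small compared with a tubular neighborhood and a finite atlas of $\Ga$. For $0<\tau\le\tau_*$ and $\Phi\in\Phi_0+H$ define
\[
E_\tau(\Phi)=\min_{\Psi\in\KK}\Big\{E(\Psi)+\frac1{2\tau}\norm{\Phi-\Psi}_*^2\Big\}.
\]
The functional in braces is uniformly convex. Its minimizer $\Phi_\tau$ is therefore unique and depends continuously on $(\tau,\Phi)$ in the metric of $H$. We set
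\[
\delta_\tau=\Phi-\Phi_\tau,\qquad\Xi_\tau=\delta_\tau/\tau,\qquad N_\tau=1+\norm{\Xi_\tau}_*,\qquad X_\tau=E(\Phi)-E_\tau(\Phi).
\]
Comparing the minimizers for two values of $(\tau,\Phi)$ shows, as usual, that $E_\tau(\Phi)$ is jointly $C^1$. Its gradient in $H$ is $\Xi_\tau$, and $\partial_\tau E_\tau=-\frac12\norm{\Xi_\tau}_*^2$. In particular, $X_\tau$ is nondecreasing in $\tau$.

\begin{lemma}\label{lem:res}
The minimizer $\Phi_\tau$ has a chemical potential $M_\tau$, and $\BB M_\tau=\Xi_\tau$. Suppose that $\Phi\in\KK$ has chemical potential $M$, and set
\[
D_\tau=(\Xi-\Xi_\tau,\Xi)_*+\Lambda\tau\norm{\Xi_\tau}_*^2 .
\]
Then
\begin{gather}
\tfrac\tau4\norm{\Xi_\tau}_*^2+\tfrac14\norm{\delta_\tau}_{\HH^1}^2\le X_\tau\le\tau\norm{\Xi}_*^2,\label{X}\\
\norm{\Xi-\Xi_\tau}_*^2+\tfrac1{2\tau}\norm{\delta_\tau}_{\HH^1}^2\le D_\tau,\qquad X_\tau-\tfrac\tau2\norm{\Xi_\tau}_*^2\le\tau D_\tau.\label{D}
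\end{gather}
Moreover, $\Xi_\tau\rightharpoonup\Xi$ in $H$ as $\tau\to0$.
\end{lemma}

\begin{proof}
Choose $\widetilde M\in\HH_b$ with $\BB\widetilde M=\Xi_\tau$, and put $f=\widetilde M-\sF_2'(\Phi_\tau)$. Varying along segments shows that $\Phi_\tau$ minimizes $\widetilde E-(f,\cdot)$ under the constraint $\Pi\Psi=\Pi\Phi_0$. The convex function
\[
\NN\ni c\mapsto\inf\{\widetilde E(\Psi)-(f,\Psi):\Pi\Psi=c\}
\]
is finite near $\Pi\Phi_0$ by \eqref{slater}. So it has a subgradient $c_*\in\NN$ there. This means $f+c_*\in\partial\widetilde E(\Phi_\tau)$, and we take $M_\tau=\widetilde M+c_*$.

Applying \eqref{conv} at $\Phi_\tau$ and at $\Phi$ gives
\begin{align*}
E(\Phi)-E(\Phi_\tau)&\ge\tau\norm{\Xi_\tau}_*^2+\tfrac14\norm{\delta_\tau}_{\HH^1}^2-\tfrac\Lambda2\tau^2\norm{\Xi_\tau}_*^2,\\
E(\Phi)-E(\Phi_\tau)&\le\tau(\Xi,\Xi_\tau)_*-\tfrac14\norm{\delta_\tau}_{\HH^1}^2+\tfrac\Lambda2\tau^2\norm{\Xi_\tau}_*^2.
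\end{align*}
Since $X_\tau=E(\Phi)-E(\Phi_\tau)-\frac\tau2\norm{\Xi_\tau}_*^2$ and $\Lambda\tau\le\frac12$, we obtain \eqref{X}. Write $D_\tau=\norm{\Xi-\Xi_\tau}_*^2+R_\tau$ with $R_\tau=(\Xi-\Xi_\tau,\Xi_\tau)_*+\Lambda\tau\norm{\Xi_\tau}_*^2$. The two inequalities together give $\tau R_\tau\ge\frac12\norm{\delta_\tau}_{\HH^1}^2$. The second one gives $X_\tau-\frac\tau2\norm{\Xi_\tau}_*^2\le\tau R_\tau$. This proves \eqref{D}.

By \eqref{X}, $N_\tau\le2N$ and $\Phi_\tau\to\Phi$ in $\HH^1$. By \eqref{Nbound}, $M_\tau$ is bounded in $\HH^1$ and $\sF'(\Phi_\tau)$ in $\LL^6$. Along a subsequence, $\sF'(\Phi_\tau)\to\sF'(\Phi)$ a.e.\ and hence weakly. Passing to the limit in \eqref{chem} shows that $M_\tau\rightharpoonup M$.
\end{proof}

\begin{proposition}\label{prop:evol}
Let $(\Phi,M)$ be a weak solution, and put $\TT_\tau=(M-M_\tau,\bV\cdot\nabla\Phi)$. For fixed $\tau$, the function $X_\tau$ is absolutely continuous on $[0,T]$, and
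\begin{equation}\label{evolX}
\ddt X_\tau+D_\tau=\Lambda\tau\norm{\Xi_\tau}_*^2-\TT_\tau .
\end{equation}
If $\tau=\tau(t)\in(0,\tau_*]$ is affine with slope in $[-\frac12,0]$, then $Y=X_\tau/\tau$ is absolutely continuous, and
\begin{equation}\label{evolY}
\ddt Y+\frac{D_\tau}{2\tau}\le\Lambda\norm{\Xi_\tau}_*^2+\frac{|\TT_\tau|}\tau .
\end{equation}
\end{proposition}

\begin{proof}
We have $\Phi-\Phi_0\in H^1(0,T;H)$ and $\Xi\in L^2(0,T;H)$. By Lemma~\ref{lem:conv} and the chain rule for convex functionals \cite[Lemme~3.3]{Br}, $E(\Phi)$ is absolutely continuous on $[0,T]$, with
\begin{equation}\label{chain}
\ddt E(\Phi)=(\Xi,\delt\Phi)_*=-\norm{\Xi}_*^2+\int\Phi\bV\cdot\nabla M .
\end{equation}
Hence $\ddt X_\tau=(\Xi-\Xi_\tau,\delt\Phi)_*$, and \eqref{weak} gives \eqref{evolX}. If $\tau'=-c$, the derivative of $Y$ contains the additional term $c\tau^{-2}(X_\tau-\frac\tau2\norm{\Xi_\tau}_*^2)$. By \eqref{D} this term is at most $D_\tau/(2\tau)$.
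\end{proof}

\section{A multiscale splitting of the velocity}\label{sec:split}

In this section time is frozen. A \emph{splitting} of $\bV\in\LL^2_{\Div}$ consists of a field $\bU=(\bu,\bz)\in\LL^2_{\Div}\cap\HH^1$ with $\bu|_\Ga=\bz$ and a nonnegative pair $A\in\LL^2$ such that
\begin{equation}\label{splitting}
\big|\big((\bV-\bU)\cdot\nabla\Phi,Z\big)\big|\le\int A\,|\nabla\Phi|\,|\nabla Z|\qquad\text{for all }\Phi\in\WW^{2,6},\ Z\in\HH^1 .
\end{equation}
Splittings of two fields add up to a splitting of their sum.

\begin{lemma}\label{lem:transport}
Let $\Phi\in\KK$ have a chemical potential, and let $0<\tau\le\tau_*$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every splitting $(\bU,A)$ of $\bV$,
\[
|\TT_\tau|\le D_\tau^{1/2}\big\|A|\nabla\Phi|\big\|+C(\tau D_\tau)^{1/2}\Big(\big\||\nabla\bU|(|\nabla\Phi|+|\nabla\Phi_\tau|)\big\|+\big\||\bU|M_\tau\big\|\Big).
\]
\item If $\bV\in\LL^2_{\Div}\cap\HH^1$, with $\bv|_\Ga=\bw$ if $K=0$, then $|\TT_\tau|\le C\norm{\bV}_{\HH^1}N\norm{\delta_\tau}_{\HH^1}$.
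\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bU=(\bu,\bz)\in\LL^2_{\Div}\cap\HH^1$, with $\bu|_\Ga=\bz$ if $K=0$. As $\Phi\in\WW^{2,6}$, the pair $\bU\cdot\nabla\Phi$ belongs to $\HH_a$, and we use it in \eqref{chem}. The potential term vanishes. Indeed, let $F^k$ equal $F$ on $[-1+\frac1k,1-\frac1k]$ and be continued by constants. Then $\int_\Om\bu\cdot\nabla F^k(\phi)=0$, and dominated convergence gives $\int_\Om F'(\phi)\bu\cdot\nabla\phi=0$. The same holds on $\Ga$. Also $\int\bU\cdot\nabla|\nabla\Phi|^2=0$ and $\int_\Ga\bz\cdot\nabla_\Ga(\alpha\psi-\phi)^2=0$. Therefore $(M,\bU\cdot\nabla\Phi)=\mathcal Q(\Phi)+\mathcal J(\Phi)$, where
\[
\mathcal Q(\Phi)=\int\nabla\bU:\nabla\Phi\otimes\nabla\Phi,\qquad\mathcal J(\Phi)=\sigma(K)\int_\Ga(\alpha\psi-\phi)(\bz-\bu)\cdot\nabla_\Ga\phi .
\]
The same identity holds for $(\Phi_\tau,M_\tau)$. Subtracting, we obtain
\begin{equation}\label{cancel}
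(M-M_\tau,\bU\cdot\nabla\Phi)=\mathcal Q(\Phi)-\mathcal Q(\Phi_\tau)+\mathcal J(\Phi)-\mathcal J(\Phi_\tau)-(M_\tau,\bU\cdot\nabla\delta_\tau).
\end{equation}
In (a) we have $\mathcal J=0$. The claim follows from \eqref{cancel}, \eqref{splitting} and the bounds $\norm{\nabla(M-M_\tau)}^2\le D_\tau$ and $\norm{\delta_\tau}_{\HH^1}^2\le2\tau D_\tau$.

In (b) take $\bU=\bV$. By \eqref{Nbound}, the norms of $\Phi,\Phi_\tau$ in $\WW^{1,\infty}$ and of $M_\tau$ in $\LL^6$ are at most $CN$. This bounds all terms except the part of $\mathcal J(\Phi)-\mathcal J(\Phi_\tau)$ that contains $\nabla_\Ga(\phi-\phi_\tau)$. For that part use
\[
\norm{\nabla_\Ga(\phi-\phi_\tau)}_{H^{-1/2}(\Ga)}\le C\norm{\delta_\tau}_{\HH^1},\qquad\norm{(\alpha\psi-\phi)(\bw-\bv)}_{H^{1/2}(\Ga)}\le CN\norm{\bV}_{\HH^1}.\qedhere
\]
\end{proof}

For a sequence of splittings $(\bU_j,A_j)_{j\ge j_0}$ we put $g_j=\eps_j^{-1}A_j+\eps_j|\nabla\bU_j|$. Its \emph{size in $L^q(S)$} is
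\[
\Big\|\Big(\sum_jg_j^2\Big)^{1/2}\Big\|_{L^q(S)}+\sup_j\norm{\bU_j}_{L^q(S)} .
\]

\begin{lemma}\label{lem:split}
Let $2\le q<\infty$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\bv\in\bL^q_{\Div}(\Om)$, then $(\bv,0)$ has a sequence of splittings with vanishing surface components and with size at most $C\norm{\bv}_{L^q}$ in $L^q(\Om)$.
\item If $\bw\in\bL^q_{\Div}(\Ga)$ and $2\le m<3q/2$, then $(0,\bw)$ has a sequence of splittings whose sizes in $L^q(\Ga)$ and in $L^m(\Om)$ are at most $C\norm{\bw}_{L^q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use \eqref{CM}, extend $\mathbb A$ by zero, and set
\[
f_j=\eps_j^{-1}\mathbb A\,\mathbf 1_{\{\dist(\cdot,\Ga)\le2\eps_j\}},\qquad\mathbb A_j=\rho_j*(\mathbb A-\eps_jf_j)\in C_c^\infty(\Om).
\]
Put $\bu_j=\Div\mathbb A_j+\bh$ and $A_j=|\mathbb A-\mathbb A_j|$. Then $\bu_j$ is divergence-free and vanishes on $\Ga$. For antisymmetric $\mathbb B\in H^1_0(\Om)$,
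\[
\int_\Om\zeta\,\partial_k\mathbb B_{ik}\,\partial_i\phi=-\int_\Om\mathbb B_{ik}\,\partial_k\zeta\,\partial_i\phi .
\]
With $\mathbb B=\mathbb A-\mathbb A_j$ this gives \eqref{splitting}. If $\mathcal M$ denotes the Hardy--Littlewood maximal function, then
\begin{align*}
g_j&\le\eps_j^{-1}|\mathbb A-\rho_j*\mathbb A|+C\eps_j|\nabla^2\rho_j*\mathbb A|+C\mathcal Mf_j+\eps_j|\nabla\bh|,\\
|\bu_j|&\le C|\rho_j*\nabla\mathbb A|+C\mathcal Mf_j+|\bh| .
\end{align*}
Moreover $(\sum_j|f_j|^2)^{1/2}\le C|\mathbb A|/\dist(\cdot,\Ga)$. The claim now follows from Lemma~\ref{lem:LP}, the Fefferman--Stein vector-valued maximal inequality \cite{Stein} and Hardy's inequality.

(b) By H\"older's inequality we may assume $m\ge q$. Use \eqref{hodge}, and let $\omega_j$ be the mollification of $\omega$ at scale $\eps_j$ by means of a finite atlas and a partition of unity. Put $\bz_j=\n\times\nabla_\Ga\omega_j+\bh_\Ga$, and $A_j=|\omega-\omega_j|$ on $\Ga$. The identity
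\[
\int_\Ga\xi\,(\n\times\nabla_\Ga f)\cdot\nabla_\Ga\psi=-\int_\Ga f\,(\n\times\nabla_\Ga\xi)\cdot\nabla_\Ga\psi
\]
gives the surface part of \eqref{splitting}. Lemma~\ref{lem:LP} in each chart bounds the size in $L^q(\Ga)$. Young's convolution inequality gives
\begin{equation}\label{zj}
\norm{\bz_j}_{L^m(\Ga)}+\eps_j\norm{\nabla_\Ga\bz_j}_{L^m(\Ga)}\le C\eps_j^{2/m-2/q}\norm{\bw}_{L^q}.
\end{equation}
For $d=2$ we take $\bz_j=\bw$ and $A_j=0$ on $\Ga$, and these bounds are trivial.

It remains to lift $\bz_j$ to the bulk. Let $\Upsilon(y,r)=y-r\n(y)$, $y\in\Ga$, be the $C^2$ tubular coordinates, with Jacobian $J$. Write $\hat f=f\circ\Upsilon$. Fix $\eta\in C_c^\infty([0,1))$ with $\eta(0)=0$ and $\eta'(0)=1$. Define $\bu_j$ by
\[
\hat\bu_j=\eta'(r/\eps_j)\,J^{-1}\,(D_y\Upsilon)\,\bz_j(y)
\]
for $r\le\eps_j$, and by zero elsewhere. Then $\bu_j\in H^1(\Om)$ and $\bu_j|_\Ga=\bz_j$. Integrating by parts in $r$ and then in $y$, and using $\Div_\Ga\bz_j=0$, we find
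\begin{align*}
\int_\Om\zeta\,\bu_j\cdot\nabla\phi&=\iint\eta'(r/\eps_j)\,\hat\zeta\,\bz_j\cdot\nabla_\Ga\hat\phi\dd\Ga\dd r\\
&=\iint\eps_j\eta(r/\eps_j)\big(\partial_r\hat\phi\;\bz_j\cdot\nabla_\Ga\hat\zeta-\partial_r\hat\zeta\;\bz_j\cdot\nabla_\Ga\hat\phi\big)\dd\Ga\dd r .
\end{align*}
The first line with $\zeta=1$ shows $\bu_j\in\bL^2_{\Div}(\Om)$. The second gives the bulk part of \eqref{splitting}, with $\hat A_j=C\eps_j|\bz_j|\mathbf 1_{\{r\le\eps_j\}}$. Thus in $\Om$ we have $\hat g_j+|\hat\bu_j|\le C(|\bz_j|+\eps_j|\nabla_\Ga\bz_j|)\mathbf 1_{\{r\le\eps_j\}}$. By \eqref{zj},
\[
\norm{g_j}_{L^m(\Om)}+\norm{\bu_j}_{L^m(\Om)}\le C\eps_j^{3/m-2/q}\norm{\bw}_{L^q}.
\]
This is summable in $j$ because $m<3q/2$.
\end{proof}

\section{Higher regularity and strong solutions}\label{sec:reg}

We call $(p,q)$ \emph{reduced for $S$} if one of the following holds:
\begin{itemize}
\item $n=3$, $2\le q\le3$ and $4/p+3/q=3$;
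\item $n\le2$, and either $p=2<q<\infty$ or $q=2<p\le8/3$.
\end{itemize}
We then put $\gamma=2-4/p\in[0,\frac12]$, so that $p=4/(2-\gamma)$. For $n=3$ we have $\gamma=3/q-1$. The pairs $(2,3)$ and $(8/3,2)$ are reduced in every dimension. By H\"older's inequality we may assume that both pairs in \eqref{V} are reduced.

Let $\Phi\in\KK$ have a chemical potential. We use the index $j\ge j_0$ in place of $\tau=\eps_j^4$ and set
\[
\XX=1+\sum_j\eps_j^{-2}X_j,\qquad\DD=\sum_j\eps_j^{-2}D_j,\qquad\sm=|\nabla\Phi_{j_0}|+\sum_j|\nabla(\Phi_{j+1}-\Phi_j)| .
\]
Since $\Phi_j\to\Phi$ in $\HH^1$, we have $|\nabla\Phi|\le\sm$ and $|\nabla\Phi_j|\le\sm$ a.e.

\begin{lemma}\label{lem:static}
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\XX\le CN^2$ and $N^2\le C(\XX+\XX^{1/2}\DD^{1/2})$.
\item We have $\norm M_{\HH^2}^2+\norm{\Xi}^2\le C(\XX+\DD)$.
\item Let $(p,q)$ be reduced for $S$, and $1/r=1/2-1/q$. Then
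\begin{equation}\label{major}
\norm{\sm}_{L^r(S)}^2\le C\XX^{1-\gamma}N^{2\gamma}.
\end{equation}
For every sequence of splittings of size $\mathfrak s$ in $L^q(S)$,
\begin{equation}\label{sum}
\sum_j\Big(\norm{g_j\sm}_{L^2(S)}^2+\eps_j^2\big\||\bU_j|M_j\big\|_{L^2(S)}^2\Big)\le C\mathfrak s^2\XX^{1-\gamma}N^{2\gamma}.
\end{equation}
\item For $0<\tau\le\tau_*$ we have $\norm{\nabla\Phi}_{\LL^\infty}+\norm{\nabla\Phi_\tau}_{\LL^\infty}+\tau^{1/8}N_\tau\le C\XX^{1/4}N^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c_j=(\eps_j^{-2}X_j+\eps_j^2)^{1/2}$. By \eqref{X}, $\sum_jc_j^2\le C\XX\le CN^2$ and $c_j\le C\min\{\XX^{1/2},\eps_jN\}$. Splitting the sums at $\eps_j\simeq\XX^{1/2}/N$ gives
\begin{equation}\label{cj}
\begin{aligned}
\sum_j\eps_j^{-\gamma}c_j&\le C\XX^{(1-\gamma)/2}N^\gamma&&\text{for }0<\gamma<1,\\
\sum_j\eps_j^{-2\gamma}c_j^2&\le C\XX^{1-\gamma}N^{2\gamma}&&\text{for }0\le\gamma<1 .
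\end{aligned}
\end{equation}
For $\eps_{j+1}^4\le\tau\le\eps_j^4$, \eqref{X} and the monotonicity of $X_\tau$ give
\begin{equation}\label{scale}
\norm{\delta_\tau}_{\HH^1}\le C\eps_jc_j,\qquad N_\tau\le C\eps_j^{-1}c_j .
\end{equation}

(a) By \eqref{D} and \eqref{scale}, $N\le N_j+D_j^{1/2}\le C\eps_j^{-1}\XX^{1/2}+\eps_j\DD^{1/2}$ for all $j\ge j_0$. Optimize in $j$.

(b) Assume $\DD<\infty$. By \eqref{D} and \eqref{linell},
\[
\norm{P(M-M_j)}_{\HH^1}+\eps_j^2\norm{PM_j}_{\HH^3}\le CD_j^{1/2}.
\]
Apply the $J$-method for $(\HH^1,\HH^3)_{1/2,2}=\HH^2$ (see \cite[Chapter~3]{BL}) to the series $\sum_jP(M_{j+1}-M_j)$. It shows that $PM_j\to PM$ in $\HH^2$, with $\norm{PM}_{\HH^2}^2\le C\DD$. By the formula in \eqref{linell}, $\Xi_j$ converges in $\LL^2$, and $\norm{\Xi}^2\le C\DD$. Finally $|\Pi M|\le CN$, and (a) applies.

(c) For $\tau$ as in \eqref{scale}, the difference $\Phi_\tau-\Phi_j$ has norm at most $C\eps_jc_j$ in $\HH^1$. By \eqref{Nbound}, it has norm at most $C\eps_j^{-1}c_j$ in $W^{2,s}(S)$. The Gagliardo--Nirenberg inequality yields
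\begin{equation}\label{GN}
\norm{\nabla(\Phi_\tau-\Phi_j)}_{L^\infty(S)}\le C_\eta\,\eps_j^{-\eta}c_j,
\end{equation}
with $\eta=\frac12$ if $n=3$ and any $\eta>0$ if $n\le2$. So $f_j=|\nabla(\Phi_{j+1}-\Phi_j)|$ satisfies
\[
\norm{f_j}_{L^r(S)}\le C\eps_j^{2/r-\eta(1-2/r)}c_j .
\]
We distinguish three cases.
\begin{itemize}
\item If $\gamma>0$, the exponent equals $-\gamma$, where we choose $\eta=\gamma$ for $n\le2$. We sum using \eqref{cj}.
\item If $\gamma=0$ and $n\le2$, then $r<\infty$. The exponent is positive for small $\eta$, and we sum directly.
\item If $\gamma=0$ and $n=3$, then $r=6$. With $t_j=\eps_j^{3/2}$ we have $\max\{\norm{f_j}_{L^2},t_j\norm{f_j}_{L^\infty}\}\le Ct_j^{2/3}c_j$. The $J$-method bounds $\sum_jf_j$ in $(L^2,L^\infty)_{2/3,2}=L^{6,2}\subset L^6$ by $C(\sum_jc_j^2)^{1/2}$.
\end{itemize}
Also $\norm{\nabla\Phi_{j_0}}_{\LL^\infty}\le CN_{j_0}\le C\XX^{1/2}$. This proves \eqref{major}, and H\"older's inequality gives the first half of \eqref{sum}.

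For the second half, note that $\norm{\bU_j}_{L^q(S)}+\eps_j\norm{\nabla\bU_j}_{L^q(S)}\le\mathfrak s$. By the Gagliardo--Nirenberg inequality, $\norm{\bU_j}_{L^m(S)}\le C\eps_j^{-\gamma}\mathfrak s$, with $m=3$ if $n=3$ and with some $m>2$ if $n\le2$. Sobolev's inequality, \eqref{Nbound} and \eqref{scale} give
\[
\eps_j\big\||\bU_j|M_j\big\|_{L^2(S)}\le C\eps_j^{1-\gamma}\mathfrak s\norm{M_j}_{\HH^1}\le C\mathfrak s\,\eps_j^{-\gamma}c_j.
\]
Now use \eqref{cj}.

(d) Combine \eqref{major} for $(p,q)=(8/3,2)$ with \eqref{scale}, \eqref{GN} and $\eps_j^{-1/2}c_j\le C\XX^{1/4}N^{1/2}$.
\end{proof}

We also need a routine stability estimate in the dual norm.

\begin{lemma}\label{lem:stab}
Let $\bV$ satisfy \eqref{V}, and let $\bV'\in L^2(0,T;\LL^2_{\Div})$. If $\Phi,\Phi'$ are corresponding weak solutions with the same initial datum, then
\[
\sup_{[0,T]}\norm{\Phi-\Phi'}_*\le C\norm{\bV-\bV'}_{L^2(0,T;\LL^2)},
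\]
where $C$ does not depend on $\bV'$.
\end{lemma}

\begin{proof}
Let $\delta=\Phi-\Phi'$, and let $Z=PZ$ solve $\BB Z=\delta$. Using \eqref{weak}, \eqref{conv} twice, and $|\Phi'|\le1$, we get
\[
\frac12\ddt\norm\delta_*^2+\frac12\norm\delta_{\HH^1}^2\le\Lambda\norm\delta_*^2+\norm{\bV-\bV'}\norm\delta_*+\int|\delta||\bV||\nabla Z| .
\]
Let $(p,q)$ be the reduced pair of $\bV$ on $S$. By Sobolev's inequality, interpolation and \eqref{linell}, the integral over $S$ is at most
\begin{align*}
C\norm{\bV}_{L^q(S)}\norm\delta_{\HH^1}\norm Z_{\HH^{1+\gamma}}&\le C\norm{\bV}_{L^q(S)}\norm\delta_{\HH^1}^{1+\gamma/2}\norm\delta_*^{1-\gamma/2}\\
&\le\tfrac14\norm\delta_{\HH^1}^2+C\norm{\bV}_{L^q(S)}^p\norm\delta_*^2 .
\end{align*}
Gronwall's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Uniqueness follows from Lemma~\ref{lem:stab}. Put
\[
\lambda(t)=1+\norm{\bv(t)}_{L^q}^p+\norm{\bw(t)}_{L^{\tilde q}}^{\tilde p},\qquad\lambda\in L^1(0,T).
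\]

\textbf{Step 1: An inequality at fixed time.}
Choose $m<3\tilde q/2$ such that $(\tilde p,m)$ is reduced for $\Om$. If $\tilde p=2$, take $m=3$. If $\tilde q=2$, take $m=2$ for $d=2$, and for $d=3$ take the solution $m\in[2,3)$ of $4/\tilde p+3/m=3$. Add the two sequences of splittings from Lemma~\ref{lem:split}. By Lemma~\ref{lem:transport}(a),
\[
\eps_j^{-2}|\TT_j|\le\tfrac12\eps_j^{-2}D_j+C\Big(\norm{g_j\sm}^2+\eps_j^2\big\||\bU_j|M_j\big\|^2\Big).
\]
Apply \eqref{sum} to the bulk part of the first sequence and to both parts of the second. With $\gamma=2-4/p$ and $\tilde\gamma=2-4/\tilde p$ we obtain
\begin{equation}\label{step1}
\sum_j\eps_j^{-2}|\TT_j|\le\tfrac12\DD+C\mathcal R,\qquad\mathcal R=\norm{\bv}_{L^q}^2\XX^{1-\gamma}N^{2\gamma}+\norm{\bw}_{L^{\tilde q}}^2\XX^{1-\tilde\gamma}N^{2\tilde\gamma}.
\end{equation}
By Lemma~\ref{lem:static}(a), $\XX^{1-\gamma}N^{2\gamma}\le C(\XX+\XX^{1-\gamma/2}\DD^{\gamma/2})$. Since $p=4/(2-\gamma)$, and likewise for $\tilde p$, Young's inequality gives
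\begin{equation}\label{R}
\mathcal R\le\eta\DD+C_\eta\lambda\XX\qquad\text{for every }\eta>0.
\end{equation}

\textbf{Step 2: The case of bounded $\lambda$.}
In this case $\XX+\mathcal R\le CN^2\in L^1(0,T)$. Multiply \eqref{evolX} by $\eps_j^{-2}$, integrate in time and sum over $j$. We use $\Lambda\tau\norm{\Xi_\tau}_*^2\le4\Lambda X_\tau$ and the estimates of Step~1, absorbing $\frac12\eps_j^{-2}D_j$ before summing. This yields
\[
\XX(t)+\frac12\int_0^t\DD\le\XX(0)+C\int_0^t(\XX+\mathcal R).
\]
By \textbf{(C)}, $\XX(0)\le CN(0)^2$. Hence $\XX$ is bounded and $\DD$ is integrable. We may therefore insert \eqref{R}, absorb $\DD$ and apply Gronwall's lemma:
\begin{equation}\label{main}
\sup_{[0,T]}\XX+\int_0^T\DD\le CN(0)^2\exp\Big(C\int_0^T\lambda\Big).
\end{equation}
The constant does not depend on $\sup\lambda$.

\textbf{Step 3: The general case.}
Let $\Phi^k$ be the solution for $\bV^k=\bV\mathbf 1_{\{\lambda\le k\}}$. By Lemma~\ref{lem:stab}, $\Phi^k-\Phi\to0$ in $C([0,T];H)$. Hence $\Xi^k_j\to\Xi_j$ in $C([0,T];H)$ for each $j$. By \eqref{chain}, $\Xi^k$ is bounded in $L^2(0,T;H)$, and by \eqref{weak} it converges weakly to $\Xi$. So each $X_j(t)$ and each $\int_0^TD_j$ is lower semicontinuous along this sequence. Fatou's lemma gives \eqref{main} for $\Phi$.

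\textbf{Step 4: Conclusion.}
Lemma~\ref{lem:static}(a),(b) and \eqref{main} give $N\in L^4(0,T)$, $M\in L^2(0,T;\HH^2)$ and $\Xi\in L^2(0,T;\LL^2)$. By \eqref{major} and \eqref{R}, $\norm{\bV\cdot\nabla\Phi}^2\le C\mathcal R\in L^1(0,T)$. Thus $\delt\Phi\in L^2(0,T;\LL^2)$ by \eqref{weak}. Estimate \eqref{major} for the pair $(2,3)$ gives $\Phi\in L^\infty(0,T;\WW^{1,6})$, and continuity follows by compact embedding. The remaining assertions follow from \eqref{Nbound} and \eqref{ell:inf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
In both cases Theorem~\ref{thm:strong} applies. With $Y=X_\tau/\tau$, \eqref{X} and \eqref{D} give
\begin{equation}\label{NY}
Y(0)\le b(M_0,M_0),\qquad\norm{\Xi_\tau}_*^2\le4Y,\qquad N\le C(1+Y)^{1/2}+D_\tau^{1/2}.
\end{equation}

(a) Given $\tau\le\tau_*$, choose $j$ with $\eps_{j+1}^4<\tau\le\eps_j^4$. Lemma~\ref{lem:split} with $q=m=2$ provides a splitting of $\bV$ with
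\[
\eps_j^{-1}\norm{A_j}+\eps_j\norm{\nabla\bU_j}+\eps_j^{1/2}\norm{\bU_j}_{\LL^3}\le C\norm{\bV}.
\]
Since $\XX$ is bounded, Lemma~\ref{lem:transport}(a) and Lemma~\ref{lem:static}(d) yield
\[
|\TT_\tau|\le C\tau^{1/4}D_\tau^{1/2}\norm{\bV}N^{1/2}.
\]
By \eqref{NY} and two applications of Young's inequality,
\[
\frac{|\TT_\tau|}\tau\le\frac{D_\tau}{4\tau}+C\tau^{-1/2}\norm{\bV}^2N\le\frac{D_\tau}{2\tau}+C\tau^{-1/2}\norm{\bV}^2(1+Y)^{1/2}+C\norm{\bV}^4 .
\]
Fix $t_0\in(0,T]$ and $0<\eta\le\tau_*/2$. On $[0,t_0]$ take $\tau(t)=\eta+c(t_0-t)$, where $c=\min\{\frac12,\frac{\tau_*}{2T}\}$. Then \eqref{evolY} gives
\[
\ddt Y\le C\Big(1+(t_0-t)^{-1/2}\norm{\bV}^2+\norm{\bV}^4\Big)(1+Y).
\]
Since $p>4$, the integral of the coefficient over $(0,t_0)$ is bounded uniformly in $t_0$. Hence $\norm{\Xi_\eta(t_0)}_*^2\le4Y(t_0)\le C$, uniformly in $t_0$ and $\eta$. Letting $\eta\to0$ and using Lemma~\ref{lem:res}, we get $N\in L^\infty(0,T)$. Now \eqref{bounded} follows from \eqref{Nbound}.

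(b) Let $\tau$ be constant. By \eqref{X} and \eqref{D}, $\norm{\delta_\tau}_{\HH^1}^2\le4\tau\min\{Y,D_\tau\}$. Together with \eqref{NY}, this gives
\[
N\norm{\delta_\tau}_{\HH^1}\le C(\tau D_\tau)^{1/2}(1+Y)^{1/2}.
\]
Thus Lemma~\ref{lem:transport}(b) and \eqref{evolY} yield
\[
\ddt Y+\frac{D_\tau}{4\tau}\le4\Lambda\norm{\Xi}_*^2+C_0\norm{\bV}_{\HH^1}^2(1+Y).
\]
By \eqref{chain} and \eqref{Nbound}, $\int_0^T\norm\Xi_*^2\le C_0N(0)^2+\int_0^T\norm{\bV}^2$. Gronwall's lemma therefore bounds $\sup Y+\int_0^TD_\tau/\tau$ by the right-hand side of \eqref{est:top}. Recall that $\norm{\Xi_\tau}_{\HH^1}^2\le2D_\tau/\tau$. Letting $\tau\to0$, we obtain the same bound for $\operatorname{ess\,sup}\norm\Xi_*^2+\int_0^T\norm\Xi_{\HH^1}^2$. By \eqref{linell} and \eqref{Nbound}, this proves \eqref{est:top}, \eqref{bounded} and $M\in L^2(0,T;\HH^3)$. Finally $\norm{\bV\cdot\nabla\Phi}_{\HH^1}\le C\norm{\bV}_{\HH^1}N$, so $\delt\Phi\in L^2(0,T;\HH^1)$.
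\end{proof}

\section{Optimality of the assumptions}\label{sec:opt}

This section contains the proof of Theorem~\ref{thm:opt}. By \eqref{Nbound}, $\phi_0\in C^1(\overline\Om)$. Its gradient is nonzero at some interior point, and there $|\phi_0|<1$. After a rigid motion we may fix $r\in(0,\frac12)$ such that $\overline{B_{3r}}\subset\Om$, with $|\phi_0|<1$ and $\partial_1\phi_0>0$ on $\overline{B_{3r}}$. For $d=2$, third components below are to be omitted.

We first reduce (a) and (b) to a construction on a short time interval. Let $\mathcal Z$ be the space of velocities in question; its time exponent is finite. Let $\mathcal Z_l$ be the set of $\bv\in\mathcal Z$ that have a weak solution with
\begin{equation}\label{bound:l}
\begin{aligned}
\norm{\delt\Phi}_{L^2(0,T;\LL^2)}+\norm M_{L^2(0,T;\HH^2)}&\le l&&\text{in case (a)},\\
\norm M_{L^\infty(0,T;\HH^1)}&\le l&&\text{in case (b)}.
\end{aligned}
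\end{equation}
If velocities converge in $L^2(0,T;\LL^2)$, a subsequence of the corresponding weak solutions converges to a weak solution; see the proof of \cite[Theorem~3.2]{GKS}. The norms in \eqref{bound:l} are weakly lower semicontinuous, so $\mathcal Z_l$ is closed. It suffices to show that it has empty interior.

Suppose that $\mathcal Z_l$ contains a ball with center $\bv^*$. Let $\bv$ be a field on $(0,t_*)$, and continue it by $\bv^*$ on $(t_*,T)$. If $t_*$ and the norm of $\bv$ are small, the resulting field lies in the ball, so it has a solution satisfying \eqref{bound:l}. We construct fields $\bv$, with $t_*$ and norm tending to zero, for which this is impossible. Constants may depend on $l$ and on the ball.

\begin{proof}[Proof of Theorem~\ref{thm:opt}(a)]
\textbf{Step 1: Consequences of \eqref{bound:l}.}
By \eqref{ell:inf}, $\Delta\phi$ is bounded in $L^2(0,T;L^\infty(\Om))$. So $\phi$ is bounded in $L^2(0,T;W^{2,12}(B_{2r}))\cap H^1(0,T;L^2(B_{2r}))$. The trace method of interpolation and the embedding $(L^2,W^{2,12})_{1/2,2}\subset C^{1/8}$ bound $\phi$ in $L^\infty(0,T;C^{1/8}(B_{2r}))$. Also $\norm{\phi(t)-\phi_0}_{L^2}\le lt^{1/2}$. Hence there are $t_1>0$ and $c_1<1$, independent of $\bv$, with $|\phi|\le c_1$ on $B_{2r}\times[0,t_1]$.

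As $F'$ is Lipschitz on $[-c_1,c_1]$, the derivative $\delt\mu=-\Delta\delt\phi+\delt F'(\phi)$ is bounded in $L^2(0,t_1;H^{-2}(B_{2r}))$. Together with the bound in $L^2(0,t_1;H^2)$, this bounds $\mu$ in $L^\infty(0,t_1;L^2_{\rm loc}(B_{2r}))$. Therefore $\phi$ is bounded in $L^\infty(0,t_1;H^2(B_r))$. In particular,
\[
|\phi(x,t)-\phi(0,t)|\le C|x|\,\omega(|x|)\quad\text{on }B_r\times[0,t_1],\qquad
\omega(\varrho)=\begin{cases}\varrho^{-1/2},&d=3,\\1+|\log\varrho|,&d=2.\end{cases}
\]
Consequently, if $g$ is odd in $y_1$ and supported in $B_R$, and if $R\ge1$ and $Rs^{1/4}\le r$, then
\begin{equation}\label{odd}
\Big|\int_\Om\phi(x,t)\,s^{-\frac{d+1}4}g(x/s^{1/4})\dd x\Big|\le C\omega(s^{1/4})\int_{\R^d}(1+|y|)|g|\dd y .
\end{equation}

\textbf{Step 2: A concentrating strain.}
Let $\mathsf S=\operatorname{diag}(-1,1,0)$. Fix a divergence-free $\bu\in C_c^\infty(B_2)$ with $\bu(x)=\mathsf Sx$ on $B_1$. Take parameters $0<\kappa\le\frac15$, $R\ge1$ and $0<s_1<s_0$. With $s=s_0-t$ and $\ell=Rs^{1/4}$, define
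\[
\bv(x,t)=\kappa s^{-1}\ell\,\bu(x/\ell)\qquad\text{for }0<t<t_*=s_0-s_1 .
\]
With $\nu=4/p+d/q-3$,
\begin{equation}\label{cost}
\norm{\bv}_{L^p(0,t_*;L^q)}^p=C\kappa^pR^{p(1+d/q)}\int_{s_1}^{s_0}s^{p\nu/4}\,\frac{\mathrm ds}s .
\end{equation}

We now solve the adjoint equation. The homogeneous quartic polynomial
\[
\mathsf p(\xi)=\int_0^1\big(\varrho^{-2\kappa}\xi_1^2+\varrho^{2\kappa}\xi_2^2+\xi_3^2\big)^2\dd\varrho
\]
has bounded coefficients and is positive definite, uniformly in $\kappa$. Integration by parts in $\varrho$ shows $\mathsf p+\kappa\mathsf S\xi\cdot\nabla\mathsf p=|\xi|^4$. Let $\mathsf k$ have Fourier transform $e^{-\mathsf p}$. It is even in each variable, has integral one, and is bounded in the Schwartz class uniformly in $\kappa$. Taking Fourier transforms, we see that $\mathsf k_s=s^{-d/4}\mathsf k(\cdot/s^{1/4})$ solves
\[
\delt f+\kappa s^{-1}\mathsf Sx\cdot\nabla f-\Delta^2f=0 .
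\]
Differentiating in $x_1$ shows that $s^\kappa\partial_1\mathsf k_s$ solves the same equation.

Let $\chi\in C_c^\infty(B_1)$ be radial and equal to $1$ on $B_{1/2}$, and put $\zeta=\chi(x/\ell)\,s^\kappa\partial_1\mathsf k_s$. On the support of $\zeta$ we have $\bv=\kappa s^{-1}\mathsf Sx$. Hence
\[
\delt\zeta+\bv\cdot\nabla\zeta-\Delta^2\zeta=s^{\kappa-1-\frac{d+1}4}g_R(x/s^{1/4}),
\]
where $g_R$ is odd in $y_1$ and supported in $\{R/2\le|y|\le R\}$. For every $m$ it satisfies $\int(1+|y|)|g_R|\le C_mR^{-m}$.

\textbf{Step 3: The contradiction.}
Let $s_0\le t_1$ and $2Rs_0^{1/4}\le r$, and put $I(t)=\int_\Om\phi\zeta$. By \eqref{weak} and \eqref{chem},
\[
I'=\int_\Om\phi\,(\delt\zeta+\bv\cdot\nabla\zeta-\Delta^2\zeta)+\int_\Om F'(\phi)\Delta\zeta .
\]
From \eqref{odd} and the boundedness of $F'(\phi)$ on $B_r$ we get
\[
|I|\le Cs^\kappa\omega(s^{1/4}),\qquad|I'|\le C_mR^{-m}s^{\kappa-1}\omega(s^{1/4})+Cs^{\kappa-3/4}.
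\]
Since $\phi_0\in C^1$, we have $s_0^{-\kappa}I(0)\to-\partial_1\phi_0(0)$ as $R\to\infty$ and $Rs_0^{1/4}\to0$, uniformly in $\kappa$. In this regime, therefore,
\begin{equation}\label{contra}
\tfrac12\partial_1\phi_0(0)\le C\Big(\frac{s_1}{s_0}\Big)^\kappa\omega(s_1^{1/4})+C_mR^{-m}\int_{s_1}^{s_0}\Big(\frac s{s_0}\Big)^\kappa\omega(s^{1/4})\frac{\mathrm ds}s+Cs_0^{1/4}.
\end{equation}

If $d=3$, then $\nu>0$. Take $\kappa=\frac15$, $s_1=s_0^3$ and $R=s_0^{-\eta}$, where $0<\eta<\frac14$ and $\eta(1+3/q)<\nu/4$. As $s_0\to0$, \eqref{cost} tends to zero. The right-hand side of \eqref{contra} is at most $Cs_0^{1/40}+C_ms_0^{m\eta-1/8}+Cs_0^{1/4}$, which tends to zero for large $m$.

If $d=2$, then $p=q=2$ and $\nu=0$. Take $s_0=e^{-\lambda}$, $s_1=e^{-2\lambda}$, $\kappa=\lambda^{-2/3}$ and $R=\lambda^{1/24}$, and let $\lambda\to\infty$. Then \eqref{cost} equals $C\lambda^{-1/6}$. The right-hand side of \eqref{contra} is at most $C\lambda e^{-\lambda^{1/3}}+C_m\lambda^{2-m/24}+Ce^{-\lambda/4}$, which tends to zero for $m>48$.

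In both cases this contradicts $\partial_1\phi_0(0)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}(b)]
The pair $(4,\infty)$ is admissible, so Theorem~\ref{thm:strong} bounds $\delt\phi$ in $L^2(Q)$. By \eqref{bound:l} and \eqref{Nbound}, $\phi$ is bounded in $L^\infty(0,T;W^{2,6}(\Om))$. Hence $\phi(t)\to\phi_0$ in $C^1(\overline\Om)$ as $t\to0$, uniformly in $\bv$. For small $t_*$ we thus have $|\phi|\le c_1<1$ and $\partial_1\phi\ge c_2>0$ on $B_r\times[0,t_*]$.

Fix $0\not\equiv\chi\in C_c^\infty(B_r)$. For integers $J$ and $\Theta\ge2$ put
\[
k_i=J\Theta^{i-1},\qquad t_*=J^{-4},\qquad\kappa=J^{-1/3},\qquad\zeta_i=\chi\cos(k_ix_2).
\]
On the intervals $I_i=\{t:k_{i+1}^{-4}<t_*-t<k_i^{-4}\}$, $1\le i\le J$, let
\[
\bv=\kappa\,(\partial_2,-\partial_1,0)\big(\chi\sin(k_ix_2)\big)=\kappa k_i\zeta_i\mathbf e_1+O(\kappa),
\]
and let $\bv=0$ on the rest of $(0,t_*)$. Then $\norm{\bv}_{L^4(0,t_*;L^\infty)}^4\le CJ\kappa^4=CJ^{-1/3}$.

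The functions $y_j=\int_\Om\mu\zeta_j=\int_\Om(F'(\phi)\zeta_j-\phi\Delta\zeta_j)$ are absolutely continuous. Since $k_jy_j=-\int_\Om\partial_2(\chi\mu)\sin(k_jx_2)$, Bessel's inequality gives
\begin{equation}\label{bessel}
\sum_{j=1}^Jk_j^2y_j(t)^2\le C\qquad\text{for all }t\in[0,t_*].
\end{equation}
One integration by parts and the $H^1$ bound on $\mu$ show $\int_\Om\mu(\Delta^2\zeta_j-k_j^4\zeta_j)=O(k_j^2)$. So the equation for $\phi$ yields
\[
y_j'+k_j^4y_j=f_j+O\big(k_j^2+\norm{\delt\phi}_{L^2}\big),\qquad f_j=\int_\Om(\bv\cdot\nabla\phi)\,\Delta\zeta_j .
\]
On $I_i$ we have $|f_j|\le C\kappa k_ik_j^2$. On $I_j$, for large $J$,
\[
-f_j=\kappa k_j^3\int_\Om\zeta_j^2\,\partial_1\phi+O(\kappa k_j^2)\ge c\kappa k_j^3 .
\]
Consider the Duhamel integral $-\int_0^{t_*}e^{-k_j^4(t_*-t)}f_j\dd t$. The interval $I_j$ contributes at least $c\kappa/k_j$. The intervals with $i<j$ contribute at most $C\kappa/(\Theta k_j)$ in modulus, and those with $i>j$ at most $C\kappa/(\Theta^3k_j)$. The error terms contribute $O(k_j^{-2})$. These constants do not depend on $\Theta$ or $J$. Fixing $\Theta$ large, we obtain
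\[
k_j|y_j(t_*)|+k_j|y_j(0)|\ge c\kappa-C/k_j,\qquad1\le j\le J .
\]
With \eqref{bessel} this gives $J^{1/3}=J\kappa^2\le C$, which is false for large $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}(c)]
Suppose that $\delt\Phi\in L^2(0,T;\HH^1)$. By Theorem~\ref{thm:high}(a), $\bV\cdot\nabla\Phi\in L^\infty(0,T;\HH^1)$. So $M\in L^2(0,T;\HH^3)$ by \eqref{linell}. Take the trace of the bulk equation and use $\phi|_\Ga=\alpha\psi$ and the surface equation. This gives
\begin{equation}\label{trace}
\alpha\,e(t)\,\bu\cdot\nabla_\Ga\psi=(\Delta\mu)|_\Ga-\alpha(\Delta_\Ga\theta-\beta\deln\mu).
\end{equation}
By continuity, $\norm{\Phi}_{\LL^\infty}$ stays away from $1$ on some interval $I=(0,t_0)$. Hence $\sF'(\Phi)\in H^1(I;\LL^2)$ and $\mu\in H^1(I;H^{-1}(\Om))\cap L^2(I;H^3(\Om))$. Interpolation gives
\[
\mu\in H^{1/16}(I;H^{11/4}(\Om)),\qquad\phi\in H^{1/16}(I;H^{31/16}(\Om)).
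\]
So $(\Delta\mu)|_\Ga$, $\deln\mu$ and $\deln\phi$ lie in $H^{1/16}(I;L^2(\Ga))$. The equation for $\theta$ then gives $\theta\in H^{1/16}(I;H^{-1}(\Ga))$.

Choose $\xi\in C^3(\Ga)$ such that $c(t)=\int_\Ga\xi\,\bu\cdot\nabla_\Ga\psi(t)$ is nonzero at $t=0$. Then $c\in H^1(I)$, and $c$ does not vanish on $\overline I$ if we decrease $t_0$. Testing \eqref{trace} with $\xi$ gives $ec\in H^{1/16}(I)$. Hence $e\in H^{1/16}(I)$, contrary to the assumption.
\end{proof}

\end{document}
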